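# Every subgraph count in the age-dependent random connection model has a limit law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of copies of any connected graph in the age-dependent random connection model has a non-degenerate limit law. This holds in every dimension and for all parameters, including the critical ones. The fluctuation exponent is the value of a finite piecewise linear program. We characterize when the limit is Gaussian and when it is the expected stable law, and we show that it can be neither. The main tool is a general theorem: for nonnegative Poisson U-statistics definable in the real exponential field, tightness implies convergence in law.

## 1. Introduction

### 1.1 The model and previous results

Fix $d\ge1$, $\beta>0$ and $\gamma,\sigma\ge0$. Let $\eta$ be a unit-rate Poisson process on $\mathbb R^d\times(0,1]$. The last coordinate is the *mark*, and vertices with smaller marks are *older*. Join $(x,u)$ and $(y,v)$ when
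$$|x-y|^d\le\beta\,(u\wedge v)^{-\gamma}(u\vee v)^{-\sigma}.$$
The **age-dependent random connection model** (ADRCM) [GGLM] is the case $0<\gamma<1$, $\sigma=1-\gamma$. The case $\sigma=\gamma$ is the threshold geometric inhomogeneous random graph, a Euclidean version of the hyperbolic random graph. The case $\sigma=0$ is the scale-free Gilbert graph.

Let $H$ be a connected graph on $V=\{1,\dots,k\}$, $k\ge2$. Some of its edges may be oriented, with no directed cycle. A *copy* of $H$ is an injective homomorphism into the random graph in which $j$ is older than $i$ whenever $i\to j$. For real $n\ge1$ let $\Lambda_n=[0,n^{1/d}]^d$. Let $N_n$ count the copies with all vertices in $\Lambda_n$, and let $N_n^\circ$ count those whose oldest vertex is in $\Lambda_n$.

An *in-tree* is a tree oriented towards a root, and its leaves are the vertices with no incoming edge. The best previous results for the ADRCM, for $d=1$, are as follows.

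* Hirsch and Owada [HO], following work on edge counts in [HJ], proved stable limits for $N_n^\circ$. They treat cliques with $\gamma>1/2$, and in-trees with $\ell$ leaves that branch only at the root, with $\gamma>1/(2\ell)$ and $\gamma\ne1/\ell$. They conjectured that the restriction on branching is not an artifact.
* Hirsch, Lachièze-Rey and Owada [HLO] proved central limit theorems on the torus for cliques with $\gamma<1/2$ and for in-trees with $\gamma<1/(2\ell)$. They write that "a unified treatment of CLTs, as well as stable limit theorems, for arbitrary subgraph counts, still remains out of reach."

For hyperbolic random graphs there are Gaussian limits for trees [OY] and stable limits for stars and cliques [HOT]. General subgraphs are left open there too.

### 1.2 Results

A *height vector* is an $h\in[0,1]^V$ with $h_i\le h_j$ whenever $i\to j$. Give each edge the length
$$\lambda_{ij}=\gamma(h_i\vee h_j)+\sigma(h_i\wedge h_j).$$
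Let $H_t$ be the spanning subgraph of edges of length at most $t$. Let $q_t(S)$ be the number of components of $H_t$ that meet $S$. For $\emptyset\ne S\subset V$ put
$$\delta_h(S)=\int_0^1q_t(S)\,dt-\sum_{i\in S}h_i .$$
Informally, $n^{\delta_h(S)}$ is the expected number of placements of $S$ with marks $n^{-h_i}$ at the distances that $H$ allows. Call $h$ *feasible* if $\delta_h(S)\ge0$ for all $S$. Define
$$\rho=\max\{\delta_h(V)-\tfrac12\delta_h(S):\ h\text{ feasible},\ S\neq\emptyset\}.$$
Since $\delta_h$ is piecewise linear in $h$, finitely many linear programs compute $\rho$. Taking $h=0$ shows $\rho\ge1/2$.

**Theorem 1.** For all $H,d,\beta,\gamma,\sigma$ there are $a_n$, regularly varying with index $\rho$, constants $b_n$, and a non-constant random variable $Z$ such that
$$(N_n-b_n)/a_n\Rightarrow Z .$$
If $\rho<1$ one can take $b_n=\mathbb EN_n$.

For $\gamma+\sigma\le1$, which includes the ADRCM, define
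$$\kappa=\max\{\delta_h(V):\ \min\nolimits_{S\ne\emptyset}\delta_h(S)=0\}.$$
Call a copy in $\Lambda_n$ *$\varepsilon$-long* if it has an edge of Euclidean length greater than $\varepsilon n^{1/d}$. Consider the condition

**(Loc)** For every $\varepsilon>0$, the number of $\varepsilon$-long copies is $o_{\mathbb P}(a_n)$.

**Theorem 2.** Let $\gamma+\sigma\le1$. Then $\rho=\max(1/2,\kappa)$, and the following hold.

(a) $Z$ is Gaussian if and only if $\kappa\le1/2$. If $\kappa<1/2$, then $\operatorname{Var}N_n/n\to s^2>0$ and $(N_n-\mathbb EN_n)/\sqrt n\Rightarrow\mathcal N(0,s^2)$.

(b) Let $\kappa>1/2$. Then $Z$ is $1/\kappa$-stable with no negative jumps if and only if (Loc) holds. Condition (Loc) holds if no maximizer in the definition of $\kappa$ has an edge with $\lambda_{ij}=1$. In particular it holds for every $H$ when $\gamma+\sigma<1$.

(c) If $\kappa>1$ one can take $b_n=0$.

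(d) With the same $a_n$ and a suitable centering, $N_n^\circ$ has a non-constant limit $Z^\circ$. It is Gaussian if and only if $\kappa\le1/2$. It is a translate of $Z$ in law if $\kappa\le1/2$ or (Loc) holds.

**Theorem 3.** In the ADRCM:

(a) Cliques have $\kappa=\gamma$, and their limit is $1/\gamma$-stable for $\gamma>1/2$.

(b) In-trees with $\ell$ leaves have $\kappa=\ell\gamma$. Unoriented trees with $k\ge3$ and $\ell$ leaves have $\kappa\ge\ell\gamma$, with equality when $\ell\gamma\le1$. In both cases the limit is Gaussian exactly when $\gamma\le1/(2\ell)$.

(c) The four-cycle has $\kappa=2\gamma/(2-\gamma)$. Its limit is Gaussian for $\gamma\le2/5$ and $(2-\gamma)/(2\gamma)$-stable for $\gamma>2/5$.

(d) Let $H$ be the in-tree $y_1\to w$, $y_2\to w$, $w\to r$, and let $1/4<\gamma<1/2$. Then $Z$ is neither Gaussian nor stable of any index. For $d=1$, $Z^\circ$ is not a $1/(2\gamma)$-stable law without negative jumps. Thus the stable limit theorem of [HO] does not extend to all in-trees.

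In (c) the optimal configuration is an unusually close pair of hubs with marks $n^{-1/(2-\gamma)}$, rather than a single oldest vertex.

The proofs rest on two general results. *Definable* means first-order definable, with real parameters, in $\mathbb R_{\exp}=(\mathbb R,+,\cdot,<,\exp)$. Any finite formula built from polynomials, real powers, exponentials, logarithms and inequalities is definable.

**Theorem 4 (tightness implies convergence).** Let $\eta_n$ be Poisson processes on a Euclidean space with finite intensity measures. Let $U_n=\sum_{S\subset\eta_n,\,|S|=k}f_n(S)$, where $0\le f_n<\infty$. Suppose that the intensity densities, the kernels $f_n$ and the numbers $a_n>0$ are definable jointly in the real parameter $n$.

If $(U_n-m_n)/a_n$ is tight as $n\to\infty$ for some $m_n$, then $(U_n-b_n)/a_n\Rightarrow Z$ for some $b_n$, and $\mathbb E(Z\wedge0)^2<\infty$. If $U_n/a_n$ is tight one can take $b_n=0$.

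**Theorem 5 (approximate integration).** For definable $f:\mathbb R^m\times\mathbb R^p\to[0,\infty]$ and $\varepsilon>0$ there is a definable $G:\mathbb R^m\to[0,\infty]$ with
$$\int f(x,y)\,dy\le G(x)\le(1+\varepsilon)\int f(x,y)\,dy\qquad\text{for all }x.$$

**Scope.** As in [HO, HLO], the connection rule is a hard threshold. We do not compute the slowly varying part of $a_n$, rates of convergence, or a closed form for the non-stable limits.

**Related ideas.** Optimizing over vertex weights is an established way to find the order of subgraph counts [HLS, MSW]. Our truncation is in the spirit of [KS, KV]. Exact integration is understood for subanalytic functions [CLR, CM], but it does not preserve definability in $\mathbb R_{\exp}$ [DMM]. Definable approximations of volumes with additive error go back to [KM], whereas we need relative error. The proof of Theorem 5 is inspired by Rosenlicht's asymptotic integration in Hardy fields of finite rank [R].

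Throughout, $c$ and $C$ are positive constants that may change. We use the Mecke formula, the Harris inequality and the chaos expansion as in [LP].

## 2. Approximate integration

We use two published facts.

**(O1)** $\mathbb R_{\exp}$ is o-minimal [W]. In particular it has cell decomposition, and definable functions of one variable are eventually $C^1$ and monotone [D].

**(O2)** Definable functions are piecewise implicitly defined [JW, §4]. That is, let $f$ be definable on an open set. Outside a definable set of smaller dimension, the domain is a finite union of open cells on each of which $f$ is a coordinate of an analytic map $w(z)\in\mathbb R^r$. This map solves $r$ polynomial equations in $z,w,e^z,e^w$ whose Jacobian in $w$ does not vanish. Exponentials are taken coordinatewise.

By implicit differentiation, the field $\mathbb F=\mathbb R(z,w,e^z,e^w)$ of functions on such a cell is closed under partial derivatives. It contains $f$ and has finite transcendence degree over $\mathbb R$.

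*Proof of Theorem 5.* By Tonelli's theorem it suffices to treat $p=1$. Call the integration variable $s$ and write $'$ for $\partial/\partial s$. Each fibre of $\{f=\infty\}$ is finite or contains an interval, so we may assume that $f$ is finite.

We induct on $m$. A non-open cell of parameters is definably homeomorphic to an open cell in fewer variables, so such cells are covered by induction. We may therefore integrate over the fibres of a single open cell on which $f$ is positive, analytic and belongs to a field $\mathbb F$ as above. We may also subdivide this cell finitely often.

Put $t_0=s$. As long as $t_{j-1}'\not\equiv0$, define
$$\varphi_j=f/t_{j-1}',\qquad t_j=\log|\varphi_j|.$$
These functions are definable. Inductively $\varphi_j$ and $t_j'=\varphi_j'/\varphi_j$ belong to $\mathbb F$, and
$$f\,ds=e^{t_j}\,|dt_{j-1}|\qquad(j\ge1).\tag{2.1}$$
Only finitely many $t_j$ will be used. After subdividing, each is analytic and its derivative has constant sign.

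*Basic step.* Suppose some $t_j$ with $j\ge1$ oscillates by at most a constant $L$ on each member of a definable family of subintervals of the fibres. Cut each interval into the at most $L/\varepsilon+1$ pieces on which $t_j-\inf t_j\in[i\varepsilon,(i+1)\varepsilon)$. By (2.1), the integral over a piece equals, within a factor $e^\varepsilon$, the number $e^{\inf t_j+(i+1)\varepsilon}$ times the length of the image of the piece under $t_{j-1}$. This is definable. So integrals over such families can be approximated as required.

If some $t_j'\equiv0$, the basic step finishes the proof. Otherwise, take $r$ larger than the transcendence degree of $\mathbb F$. Then $\varphi_1,\dots,\varphi_r$ satisfy a nontrivial polynomial relation with real coefficients. At each point, the ratio of the two largest terms of this relation is bounded in absolute value by the number of terms. After subdividing, there are therefore a nonzero $\nu\in\mathbb Z^r$ and a constant $L$ with
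$$\Big|\sum_{i=1}^r\nu_it_i\Big|\le L$$
on the whole cell. Let $\theta=1/(2\|\nu\|_\infty+1)$. After one more subdivision, one of two cases holds throughout.

*Case 1: $|t_{j+1}'|\le\theta|t_j'|$ for all $1\le j<r$.* Let $j$ be the first index with $\nu_j\ne0$. Then $|\sum_i\nu_it_i'|\ge|t_j'|/2>0$. So $t_j$ oscillates by at most $4L$ on each fibre, and the basic step applies.

*Case 2: $|t_{j+1}'|>\theta|t_j'|$ for some $1\le j<r$.* Use the variable $y=\pm t_j$, with the sign for which $\psi=e^{t_{j+1}}$ decreases in $y$. By (2.1) the integral is $\int\psi\,dy$, and $\psi(y+L')\le e^{-\theta L'}\psi(y)$ for $L'>0$. If the range of $y$ is unbounded below, the integral is infinite. Otherwise let $y_0$ be its left endpoint. Then
$$\int_{y>y_0+L'}\psi\le\frac1{e^{\theta L'}-1}\int_{y\le y_0+L'}\psi .$$
Take $L'$ large and apply the basic step to $\{y\le y_0+L'\}$, where $t_j$ oscillates by at most $L'$. ∎

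Definable functions of $n$ have limits by (O1). Letting $\varepsilon\to0$ gives the following.

**Corollary 2.1.** If $f\ge0$ is definable, then $\int f(n,y)\,dy$ converges in $[0,\infty]$ as $n\to\infty$.

## 3. Tightness implies convergence

In this section $\eta$ is Poisson with finite non-atomic intensity $\mu$, and $U=\sum_{S\subset\eta,|S|=k}f(S)$ with $f\ge0$. For a finite set $T$ put
$$U_T=\sum_{T\subset S\subset T\cup\eta,\ |S|=k}f(S).$$
The fluctuations of $U$ will be measured by
$$W=W(U)=\sum_{x\in\eta}U_{\{x\}}^2=\sum_{S,S'\subset\eta}|S\cap S'|f(S)f(S').$$
This quantity increases with $\eta$ and with $f$. As a function of $f$, $W$ is superadditive and $\sqrt W$ is subadditive. Also $W\le kU^2$.

For $1\le j\le k$, the *marginal* $f_j$ is $f$ with $k-j$ variables integrated out. The Mecke formula gives
$$\operatorname{Var}U=\sum_{j=1}^k\frac{\|f_j\|_2^2}{j!\,(k-j)!^2}\le\sum_{j=1}^k\frac{j\,\|f_j\|_2^2}{j!\,(k-j)!^2}=\mathbb EW.\tag{3.1}$$
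In the next two lemmas, constants depend only on $k$.

**Lemma 3.1.** For all real $b$ and $t>0$, we have $\mathbb P(|U-b|\ge2^{-k-1}t)\ge c\,\mathbb P(W\ge t^2)$.

*Proof.* Give independent fair signs to the points of a Poisson process $\xi$ of intensity $2\mu$, and let $\eta$ consist of the positive points. Given $\xi$, the variable $U-b$ is a multilinear polynomial of degree at most $k$ in the signs. Its linear coefficients are $2^{-k}U_{\{x\}}(\xi)$, so its second moment is at least $4^{-k}W(\xi)$. By Bonami's inequality [O, Ch. 9], its fourth moment is at most $9^k$ times the square of its second moment. Apply the Paley–Zygmund inequality and use $W(\xi)\ge W(\eta)$. ∎

**Lemma 3.2 (truncation).** For each $a>0$ there are a kernel $0\le\tilde f\le f$ and a number $R$ such that $\tilde f_j\le k!\,a$ for all $j$, and
$$\mathbb P(\tilde U\ne U)+\mathbb E\tilde W/a^2\le R,\qquad c(1\wedge R)\le\mathbb E[1\wedge W/a^2]\le R.$$
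In the setting of Theorem 4, $\tilde f$ and $R$ are definable jointly in $(n,a)$.

By Chebyshev's inequality and (3.1), the lemma implies
$$\inf_b\mathbb P(|U-b|>a)\le C\,\mathbb E[1\wedge W/a^2].\tag{3.2}$$

*Proof.* Rescale so that $a=1$. Cauchy–Schwarz gives $(\mathbb EY')^2\le\mathbb E[1\wedge Y']\,\mathbb E[Y'(1+Y')]$. Hence, for $0\le Y'\le Y$,
$$\mathbb EY'\ge c\,\mathbb EY\ \text{ and }\ \mathbb EY^2\le(\mathbb EY)^2+C\,\mathbb EY\quad\Longrightarrow\quad\mathbb E[1\wedge Y']\ge c'(1\wedge\mathbb EY).\tag{3.3}$$

*Construction.* We define *heavy* sets by downward induction on their size. A $k$-set $S$ is heavy if $f(S)>1$. Give weight $1$ to heavy sets, weight $f(S)$ to the other $k$-sets, and weight $0$ to all remaining sets.

For $|T|<k$, let $Y_T$ be the total weight of those $S$ with $T\subsetneq S\subset T\cup\eta$ for which no set strictly between $T$ and $S$ is heavy. Choose a symmetric function $G$ with $\mathbb EY_T\le G(T)\le2\,\mathbb EY_T$. Call a nonempty $T$ heavy if $G(T)>1$. In the definable setting we obtain $G$ from Theorem 5, and symmetrize it by minimizing over orderings of $T$.

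*Second moments.* Expand $Y_T^2$ over pairs $S,S'$. The pairs with $S\cap S'=T$ contribute $(\mathbb EY_T)^2$. Now fix $S$ and $T'=S\cap S'\supsetneq T$. The choice $S'=T'$ has weight at most $1$. For any other choice, $T'$ is not heavy and $S'$ is a term of $Y_{T'}$, so these choices have expected total weight at most $G(T')\le1$. Thus
$$\mathbb EY_T^2\le(\mathbb EY_T)^2+2^{k+1}\mathbb EY_T.\tag{3.4}$$
The same argument gives (3.4) for the number $B$ of inclusion-minimal heavy subsets of $\eta$, which is a partial sum of $Y_\emptyset$.

*Heavy sets are influential.* We claim that $\mathbb P(U_T\ge c)\ge c$ for every heavy $T$. This is clear when $|T|=k$. Suppose it holds for all larger sets than $T$. Obtain $Y'$ from $Y_T$ by deleting the heavy terms $S$ with $U_S<c$. The Mecke formula gives $\mathbb EY'\ge c\,\mathbb EY_T$.

If a heavy term $S$ remains, then $U_T\ge U_S\ge c$. If none remains, then $U_T\ge Y'$. So $1\wedge U_T\ge c(1\wedge Y')$. Since $\mathbb EY_T>1/2$, (3.3) and (3.4) prove the claim with a smaller constant.

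If $\eta$ contains a nonempty set $S$ with $U_S\ge c$, then $W\ge c^2$. The same deletion argument, applied to $B$, therefore gives
$$\mathbb E[1\wedge W]\ge c(1\wedge\mathbb EB).\tag{3.5}$$

*The truncated kernel.* Let $\tilde f(S)=f(S)$ if no subset of $S$ is heavy, and $\tilde f(S)=0$ otherwise. Then $\tilde U=U$ when $B=0$, and $\tilde f\le1$. For $0<|T|<k$, either $T$ is heavy and $\tilde U_T=0$, or $\mathbb E\tilde U_T\le\mathbb EY_T\le1$. This bounds the marginals.

Expand $\tilde W^2$ over two intersecting pairs of $k$-sets. If the two unions are disjoint, the contribution is $(\mathbb E\tilde W)^2$. Otherwise one set of the second pair meets the first union, and the other set meets that one. Integrating out their new points in reverse order costs a bounded factor. Hence $\mathbb E\tilde W^2\le(\mathbb E\tilde W)^2+C\,\mathbb E\tilde W$. Since $W\ge\tilde W$, (3.3) gives
$$\mathbb E[1\wedge W]\ge c(1\wedge\mathbb E\tilde W).\tag{3.6}$$

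Choose $R$ between $\mathbb EB+\mathbb E\tilde W$ and twice this number, using Theorem 5 in the definable setting. The assertions follow from (3.5), (3.6) and $1\wedge W\le B+\tilde W$. ∎

Truncation makes all centered moments bounded. This is not enough, because the cube of a Poisson variable, for example, need not be determined by its moments. We use a larger family of integrals.

A *diagram integral* has the form $\int\prod_{i=1}^mf_{|e_i|}(x_{e_i})$, with all variables integrated against $\mu$. Here $e_1,\dots,e_m$ are sets of at most $k$ variables, and each $e_i$ meets some $e_{i'}$ with $i'\ne i$. Suppose that
$$f_j\le K\quad\text{and}\quad\|f_j\|_2\le K\qquad(1\le j\le k).\tag{3.7}$$
Then every diagram integral with $m$ factors is at most $K^m$. It suffices to check this for connected diagrams. If $m\ge3$, choose a factor whose removal preserves connectedness, integrate out its private variables, and bound the result by $K$. If $m=2$, integrate out the private variables and use Cauchy–Schwarz.

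**Lemma 3.3.** Suppose a family of U-statistics of order $k$ satisfies (3.7) with a fixed $K$, and each diagram integral converges. Then $X=U-\mathbb EU$ converges in law.

*Proof.* The variances are bounded. So it suffices to approximate $\mathbb Ee^{itX}$, uniformly under (3.7), by fixed linear combinations of $1$ and diagram integrals. Constants below depend only on $k,K,t$. Let $\Pi$ be the orthogonal projection onto the chaoses of order at most $J$.

*Step 1: multiplication by $X$.* Write $I_q$ for the multiple Wiener–Itô integral, so that $\|I_q(g)\|_2^2=q!\|g\|_2^2$ for symmetric $g$. We have $X=\sum_jI_j(f_j)/(j!(k-j)!)$ [RS]. For bounded symmetric $g$, the product formula [PT, §6.5] reads
$$I_j(f_j)I_q(g)=\sum_{r=0}^{j\wedge q}\sum_{l=0}^r r!\binom jr\binom qr\binom rl I_{j+q-r-l}(f_j\star_r^lg).\tag{3.8}$$
The contraction $\star_r^l$ identifies $r$ variables and integrates out $l$ of them.

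By (3.7), $f_j$ has $L^2$ norm at most $K$ even after any of its variables are fixed. So Cauchy–Schwarz gives $\|f_j\star_r^lg\|_2\le K\|g\|_2$. Hence $\|XI_q(g)\|_2\le C(q+1)^k\|I_q(g)\|_2$, and by density this holds for all symmetric $g\in L^2$. Thus
$$\|X\Pi\|_{\rm op}\le CJ^{k+1}.\tag{3.9}$$
In particular $\mathsf A=\Pi X\Pi$ is bounded and self-adjoint.

*Step 2: smoothness of $\psi_s=e^{isX}$ for $|s|\le|t|$.* Adding points $x_1,\dots,x_m$ to $\eta$ increases $X$ by $\sum_{\emptyset\ne I\subset[m]}U_{x_I}$. By inclusion–exclusion, the iterated add-one difference is
$$D^m_{x_1,\dots,x_m}\psi_s=\psi_s\sum_{\mathcal I}\prod_{I\in\mathcal I}\big(e^{isU_{x_I}}-1\big),$$
where $\mathcal I$ runs over families of nonempty sets with union $[m]$. By the Mecke formula, $\int\mathbb E\prod_{I\in\mathcal I}U_{x_I}^2\,d\mu^m$ is a fixed linear combination of diagram integrals, so it is bounded. Writing $\pi_q$ for the projection onto the $q$th chaos, we obtain
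$$\sum_qq(q-1)\cdots(q-m+1)\|\pi_q\psi_s\|_2^2=\int\mathbb E|D^m\psi_s|^2\,d\mu^m\le C_m.$$
Taking $m=2k+4$ gives $\|(1-\Pi)\psi_s\|_2\le CJ^{-k-2}$.

*Step 3: approximation.* In $L^2$ we have
$$\tfrac d{ds}\Pi\psi_s=i\mathsf A\Pi\psi_s+i\Pi X(1-\Pi)\psi_s.$$
By (3.9), duality and Step 2, the last term has norm at most $C/J$. Since $e^{is\mathsf A}$ is unitary, Duhamel's formula gives
$$\big|\mathbb Ee^{itX}-\mathbb E[e^{it\mathsf A}1]\big|\le C/J.$$
For fixed $J$, the series $\sum_p(it)^p\,\mathbb E[\mathsf A^p1]/p!$ converges uniformly by (3.9). By repeated use of (3.8), each $\mathbb E[\mathsf A^p1]$ with $p\ge1$ is a fixed linear combination of diagram integrals. ∎

**Lemma 3.4.** Suppose that for every $\varepsilon>0$ we have $\mathbb P(X_n\ne X_n^\varepsilon)\le\varepsilon$ for large $n$, where $X_n^\varepsilon$ converges in law after recentering. Then $X_n$ converges in law after recentering.

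*Proof.* The hypothesis makes $X_n$ tight around its median. Define $c_n$ by $\mathbb E\arctan(X_n-c_n)=0$. Then $X_n-c_n$ is tight. Each of its subsequential limits is within total variation distance $\varepsilon$ of a translate of the limit of the recentered $X_n^\varepsilon$. Letting $\varepsilon\to0$, any two subsequential limits are translates of each other. The normalization by $\arctan$ makes them equal. ∎

*Proof of Theorem 4.* By Lemma 3.1, $W(U_n)/a_n^2$ is tight. Given $0<\varepsilon<1$, Lemma 3.2 therefore gives $R\le\varepsilon$ at truncation level $La_n$, for a large constant $L$ and all large $n$.

By Lemma 3.2 and (3.1), the kernels $\tilde f_n/a_n$ satisfy (3.7) uniformly. Their diagram integrals are bounded. After writing out the marginals, they are integrals of nonnegative definable functions, so they converge by Corollary 2.1. By Lemma 3.3, $(\tilde U_n-\mathbb E\tilde U_n)/a_n$ converges in law. Lemma 3.4 now gives $b_n$ and $Z$.

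We have $U_n\ge\tilde U_n$, $\operatorname{Var}\tilde U_n=O(a_n^2)$ and $b_n-\mathbb E\tilde U_n=O(a_n)$. Hence $\mathbb E(Z\wedge0)^2<\infty$.

If $U_n/a_n$ is tight, then $\mathbb E\tilde U_n/a_n$ is bounded, and it converges by Corollary 2.1. So $\tilde U_n/a_n$ converges in law for each $\varepsilon$, and hence so does $U_n/a_n$. ∎

## 4. Proof of Theorem 1

### 4.1 Existence of the limit

The count $N_n$ is a U-statistic with a definable kernel. Write $W_n=W(N_n)$. With $R(n,a)$ from Lemma 3.2, set
$$a_n=\sup\{a:R(n,a)\ge1/2\}.$$
We have $\mathbb P(W_n\ge1)\to1$ and $\mathbb EW_n\le Cn^{2k}$. So $1\le a_n\le Cn^k$ for large $n$. Since $\mathbb E[1\wedge W_n/a^2]$ is continuous in $a$,
$$c\le\mathbb E[1\wedge W_n/a_n^2]\le1/2.\tag{4.1}$$
The function $a_n$ is definable, so $d\log a_n/d\log n$ has a limit by (O1). The polynomial bounds make this limit finite. Thus $a_n$ is regularly varying.

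Let $M=m^d$ with $m$ a positive integer, and tile $\Lambda_{Mn}$ by $M$ translates of $\Lambda_n$. Let $C_{n,M}$ count the *crossing* copies, meaning those not contained in one tile. Then
$$N_{Mn}=\sum_{i=1}^MN_n^{(i)}+C_{n,M},\qquad W_{Mn}\ge\sum_{i=1}^MW_n^{(i)}+W(C_{n,M}),\tag{4.2}$$
where the tiles are independent. By (4.1), $\mathbb P(W_n<a_{Mn}^2)^M\ge1/2$. So for large $n$ and all such $M$,
$$\mathbb P(W_n\ge a_{Mn}^2)\le1/M.\tag{4.3}$$
By regular variation, $W_n/a_n^2$ is tight. By (3.2), $N_n/a_n$ is tight around its median. Theorem 4 gives a limit $Z$, which is non-constant by (4.1) and Lemma 3.1.

### 4.2 The exponent

Suppose $U$ counts the ordered $k$-tuples of distinct Poisson points in a set $E$. Let $g_S$ be the measure of the section of $E$ with the coordinates in $S$ fixed. The Mecke formula and Cauchy–Schwarz give
$$\operatorname{Var}U\le\mathbb EW(U)\le C\sum_{S\ne\emptyset}\int g_S^2.\tag{4.4}$$

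For a height vector $h$ let $r_{ij}=1\wedge\inf\{t\ge0:i,j\text{ are connected in }H_t\}$. These numbers satisfy the ultrametric inequality. For $j\notin S$,
$$\delta_h(\{j\})=1-h_j,\qquad\delta_h(S\cup\{j\})-\delta_h(S)=\min_{i\in S}r_{ij}-h_j.\tag{4.5}$$

For $L\ge1$, let $E_S$ be the set of tuples $(x_i,u_i)_{i\in S}$ in $\Lambda_n\times(0,1]$ with $u_i\le Ln^{-h_i}$ and $|x_i-x_j|^d\le Ln^{r_{ij}}$. Take $E=E_V$. Integrating one point at a time and using (4.5) gives
$$|E_S|\le CL^{2k}n^{\delta_h(S)},\qquad g_S\le CL^{2k}n^{\delta_h(V)-\delta_h(S)}\mathbf 1_{E_S}.$$
So the number $U^h$ of tuples in $E_V$ satisfies
$$\mathbb EU^h\le CL^{2k}n^{\delta_h(V)},\qquad\mathbb EW(U^h)\le CL^{6k}\max_Sn^{2\delta_h(V)-\delta_h(S)}.\tag{4.6}$$

*Upper bound.* Fix $\varepsilon>0$ and a finite $\varepsilon$-net of height vectors. With high probability, all marks in the window exceed $n^{-1-\varepsilon}$. Assign to each copy a net point $h$ within $\varepsilon$ of $(1\wedge\log_n(1/u_i))_i$. By the connection rule and the triangle inequality, the copy lies in $E_V$ with $L=n^{C\varepsilon}$.

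If $\delta_h(S)<-C'\varepsilon$ for some $S$, with $C'$ large, then with high probability $E_S$ contains no Poisson tuple. Discard these $h$ and apply (4.6) to the rest. Let $\varepsilon\to0$ and use compactness and the continuity of $\delta_h$. This shows that for each $\theta>0$, $W_n\le n^{2\rho+\theta}$ with high probability. By (4.1), $a_n\le n^{\rho+o(1)}$.

*Lower bound.* Let $h,S$ attain $\rho$, and take $L=1$. Let $U'$ count the copies of $H$ in $E_V$. We claim that $\mathbb EU'\ge cn^{\delta_h(V)}$.

Choose constants $\theta_i\in(0,1]$ with $\theta_j\le\theta_i/4$ whenever $i\to j$. Restrict $u_i$ to $[\theta_i/2,\theta_i]\,n^{-h_i}$, which enforces the orientations. Place $x_1$ freely. Place each later $x_j$ within distance $c_0n^{r_{ij}/d}$ of an earlier $x_i$ that minimizes $r_{ij}$. By induction and the ultrametric inequality, all pairs satisfy $|x_i-x_j|\le kc_0n^{r_{ij}/d}$. For small $c_0$ every such tuple is a copy in $E_V$, and (4.5) proves the claim.

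By feasibility and (4.6), $\operatorname{Var}U'\le Cn^{2\delta_h(V)}$. So $U'\ge cn^{\delta_h(V)}$ with probability bounded below. The number $Y$ of Poisson tuples in $E_S$ is $O_{\mathbb P}(n^{\delta_h(S)})$. Counting pairs of copies that agree on $S$ gives $W_n\ge U'^2/Y$. Thus $W_n\ge cn^{2\rho}$ with probability bounded below. Since $W_n/a_n^2$ is tight,
$$a_n\ge cn^\rho.\tag{4.7}$$
Hence $a_n$ has index $\rho$.

*Centering.* Let $1<p<1/\rho$, so that $p<2$. By (4.3) and Potter's bounds for regularly varying functions, $\mathbb P(W_n\ge t^2a_n^2)\le Ct^{-p}$ uniformly in large $n$. By (3.2), the tails of $N_n/a_n$ around its median are also at most $Ct^{-p}$. Uniform integrability allows $b_n=\mathbb EN_n$. ∎

## 5. Proof of Theorem 2

From now on $\gamma+\sigma\le1$.

### 5.1 The formula for $\rho$

Put $\omega_h(S)=1-\delta_h(S)$ and $\omega_h^*=\max_S\omega_h(S)\ge\max_ih_i$. All edge lengths are at most $1$, so (4.5) shows that $\omega_h(S)$ is positively homogeneous of degree one in $h$. Feasibility means $\omega_h^*\le1$.

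The objective $\frac12-\omega_h(V)+\frac12\omega_h^*$ is affine along rays. So it is maximized either at $h=0$ or where $\omega_h^*=1$. This gives $\rho=\max(1/2,\kappa)$. Homogeneity also gives
$$\omega_h(V)\ge(1-\kappa)\,\omega_h^*.\tag{5.1}$$

An edge whose older endpoint has mark $u$ has Euclidean length at most $(\beta/u)^{1/d}$. Therefore every $\varepsilon$-long copy has a vertex in
$$O_n=\Lambda_n\times(0,\beta\varepsilon^{-d}/n],$$
a set whose measure does not depend on $n$.

### 5.2 Negligible crossings

Consider the condition

**(Cr)** For each $M=m^d$, $\ \liminf_n\mathbb E[1\wedge W(C_{n,M})/a_n^2]=0$.

**Lemma 5.1.** Assume (Cr). If $\rho=1/2$, then $Z$ is Gaussian. If $\rho>1/2$, then $Z$ is $1/\rho$-stable with no negative jumps.

*Proof.* By (3.2), along some sequence $C_{n,M}$ is a constant plus $o_{\mathbb P}(a_n)$. So (4.2) gives
$$Z_1+\dots+Z_M\overset d=M^\rho Z+c_M$$
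for independent copies $Z_i$ of $Z$. Hence $Z$ is infinitely divisible. Its Gaussian variance satisfies $Ms^2=M^{2\rho}s^2$. The ratios of admissible values of $M$ are dense in $(0,\infty)$, so the two tails of its Lévy measure are $c_\pm x^{-1/\rho}$.

If $\rho=1/2$, integrability of the Lévy measure forces $c_\pm=0$. If $\rho>1/2$, then $s=0$, and $c_-=0$ because $\mathbb E(Z\wedge0)^2<\infty$. ∎

**Lemma 5.2.** If $\rho=1/2$, then (Cr) holds.

*Proof.* Let $\theta$ be the supremum of the means of the subsequential limits of $W_n/a_n^2$. Take one such limit $w$. Since $a_{Mn}^2\sim Ma_n^2$, passing to a further subsequence in (4.2) gives
$$Mw'\ge w_1+\dots+w_M+\chi_M.$$
Here the $w_i$ are independent copies of $w$, the variable $w'$ is another subsequential limit, and $\chi_M$ is a limit of $W(C_{n,M})/a_n^2$.

By (4.1), $\mathbb P(w'>1)\le1/2$. Letting $M\to\infty$, the law of large numbers gives $\mathbb Ew\le1$. So $\theta$ is finite. For fixed $M$ we now get $\mathbb E\chi_M\le M(\theta-\mathbb Ew)$, which can be made arbitrarily small by the choice of $w$. ∎

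**Lemma 5.3.** (Loc) implies (Cr).

*Proof.* The $\varepsilon$-long copies in $\Lambda_{Mn}$ have $W=o_{\mathbb P}(a_n^2)$, because $W\le kU^2$. Every other crossing copy lies in one of $d(m-1)$ slabs of width $2k\varepsilon(Mn)^{1/d}$.

The window contains $\lfloor1/(2k\varepsilon)\rfloor$ disjoint translates of such a slab. Their values of $W$ are independent and identically distributed, with sum at most $W_{Mn}=O_{\mathbb P}(a_n^2)$. So for one slab, $W/a_n^2\to0$ in probability as $n\to\infty$ and then $\varepsilon\to0$. Subadditivity of $\sqrt W$ finishes the proof. ∎

### 5.3 Proof of (b)

If (Loc) holds, apply Lemmas 5.3 and 5.1.

Conversely, suppose $Z$ is $1/\kappa$-stable with no negative jumps. Recenter $\sum_iN_n^{(i)}$ and $C_{n,M}$, and divide by $a_n$. By (4.2) and stability, the centerings can be chosen so that the pair is tight and every subsequential limit $(Y,C')$ satisfies $Y+C'\overset d=Y$.

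The variable $Y$ is stable with no negative jumps, so $\mathbb Ee^{-tY}<\infty$ for $t>0$. Both counts increase with $\eta$. The Harris inequality, applied to bounded truncations and passed to the limit, gives
$$\mathbb Ee^{-tY}=\mathbb Ee^{-t(Y+C')}\ge\mathbb Ee^{-tY}\,\mathbb Ee^{-tC'}.$$
Letting $t\to\infty$ shows $C'\ge0$. Since $Y+C'\overset d=Y$, it follows that $C'=0$. By Lemma 3.1, $W(C_{n,M})=o_{\mathbb P}(a_n^2)$.

For large $M$, every $\varepsilon$-long copy in $\Lambda_{Mn}$ is crossing. The number of these copies is then at most $|\eta\cap O_{Mn}|\sqrt{W(C_{n,M})}=o_{\mathbb P}(a_n)$. This is (Loc).

It remains to prove the sufficient condition for (Loc). Let $\kappa'$ be the maximum of $\delta_h(V)$ over feasible $h$ that have an edge with $\lambda_{ij}=1$, with $\max\emptyset=-\infty$. Such an $h$ has a coordinate $h_i=1$, so $\delta_h(\{i\})=0$. The hypothesis therefore gives $\kappa'<\kappa$.

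In the covering of §4.2, the net point of a long copy has an edge whose length $\lambda_{ij}$ tends to $1$ as the mesh tends to $0$. By the first bound in (4.6) and compactness, for some $\theta>0$ there are at most $n^{\kappa-\theta}$ long copies with high probability. By (4.7), (Loc) holds.

### 5.4 Proof of (a)

If $\kappa\le1/2$, then $Z$ is Gaussian by Lemmas 5.2 and 5.1. If $\kappa>1/2$ and (Loc) holds, then $Z$ is not Gaussian by (b).

Suppose that (Loc) fails. Write $\xi=\eta\cap O_n$ and $\eta_0=\eta\setminus O_n$. There are constants such that, along a sequence of $n$, the following three events hold together with probability at least $c$:

* at least $ca_n$ copies in $\Lambda_n$ meet $\xi$;
* $|\xi|\le C$;
* $N_n\ge b_n-Ca_n$.

Take independent copies $\xi_1,\dots,\xi_r$ of $\xi$, keeping the same $\eta_0$. By Jensen's inequality, the three events hold for every $\eta_0\cup\xi_i$ with probability at least $c^r$. In that case $\eta_0\cup\xi_1\cup\dots\cup\xi_r$ contains at least $b_n+(c(r-1)-C)a_n$ copies.

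The union of the $\xi_i$ is Poisson with rate $r$. On configurations with at most $Cr$ points, its density with respect to the law of $\xi$ is at most $r^{Cr}$. Passing to the limit gives
$$\mathbb P\big(Z\ge c(r-1)-C\big)\ge c^rr^{-Cr}\qquad\text{for all }r.$$
This is incompatible with a Gaussian tail.

Finally let $\kappa<1/2$. For $j\in\mathbb N_0^V$, let $N^{(j)}$ count the copies with $2^{-j_i-1}<u_i\le2^{-j_i}$. Only those $j$ that respect the orientations contribute. Define $\omega_j$ by homogeneity. The computation giving (4.6), done in base $2$, together with (5.1) yields
$$\operatorname{Var}N^{(j)}\le Cn\,2^{\omega_j^*-2\omega_j(V)}\le Cn\,2^{-(1-2\kappa)\max_ij_i}.$$
So $\sum_j(N^{(j)}-\mathbb EN^{(j)})/\sqrt n$ converges in $L^2$ uniformly in $n$.

Each finite partial sum has a bounded, translation-invariant kernel of finite range. Its variance divided by $n$ therefore converges, and it obeys the central limit theorem for finitely dependent fields. Both properties pass to $N_n$. We have $s>0$ by (4.7) and the non-degeneracy of $Z$.

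### 5.5 Proof of (c)

Fix $M=m^d$ and $\varepsilon=1/(2mk)$. Every copy in $\Lambda_n$ that is not $\varepsilon$-long lies in one of at most $2^dM$ overlapping cubes of volume $n/M$. The number of $\varepsilon$-long copies is at most $|\eta\cap O_n|\sqrt{W_n}=O_{\mathbb P}(a_n)$. So the medians $m_n$ of $N_n$ satisfy
$$m_n\le2^dM\,m_{n/M}+O(a_n).$$
Since $\kappa>1$, we can choose $M$ with $\lim_n2^dMa_{n/M}/a_n=2^dM^{1-\kappa}<1/2$. Iterating gives $m_n=O(a_n)$. So $N_n/a_n$ is tight, and the last part of Theorem 4 applies.

### 5.6 Proof of (d)

With probability at least $1-\varepsilon$, no vertex in $\Lambda_n$ has mark below $\varepsilon/n$. In that case every copy counted by $N_n^\circ$ lies in the concentric cube of volume $Mn$, where $M=m^d$ with $m$ odd and depending only on $\varepsilon$ and the fixed parameters. Let $N_n^{\circ,M}$ be the count restricted to this cube.

This is a definable U-statistic. Its $W$ is at least $W_n$ and is stochastically at most $W_{Mn}$. So (3.2), Theorem 4 and Lemma 3.4 give a limit $Z^\circ$. It is non-constant because the lower bound from Lemma 3.1 and (4.1) does not depend on $\varepsilon$.

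The difference $N_n^{\circ,M}-N_n$ counts only crossing copies. Under (Cr), $Z^\circ$ is therefore within total variation distance $\varepsilon$ of a translate of $Z$, for every $\varepsilon$. So it is a translate of $Z$. This covers $\kappa\le1/2$ and (Loc). If (Loc) fails, the tail argument of §5.4 applies unchanged to $N_n^\circ$, so $Z^\circ$ is not Gaussian. ∎

## 6. Proof of Theorem 3

Here $\sigma=1-\gamma$, so $\lambda_{ij}=1$ means $h_i=h_j=1$. We drop the subscript $h$.

**(a) Cliques.** Order the vertices so that $h_1\ge\dots\ge h_k$. Then $r_{ij}=\lambda_{ik}$ for $i<j$. With $m=\max S$, (4.5) gives
$$\omega(S)=h_m+(1-\gamma)\sum_{i\in S\setminus\{m\}}(h_i-h_k).$$
Hence $\omega(V)\ge(1-\gamma)\omega(S)$, so $\kappa\le\gamma$. The vector $(1,0,\dots,0)$ attains this bound. If $h_1=h_2=1$, then $\omega(\{1,2\})\le1$ forces $h\equiv1$, for which $\delta(V)=0$. So Theorem 2(b) applies.

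**(b) Trees.** Let $A_t=\{i:h_i>t\}$. Suppose it spans $e_t$ edges and has $p_t=|A_t|-e_t$ components. Write $\partial F$ for the number of edges leaving a set $F$. In a tree $\omega(V)=\sum_ih_i-\sum_{ij}\lambda_{ij}$, so
$$\omega(V)=\int_0^1\sum_{F\text{ component of }A_t}(1-\gamma\,\partial F)\,dt\ \ge\ (1-\ell\gamma)\int_0^1p_t\,dt.\tag{6.1}$$
We used that distinct edges leaving $F$ lead to distinct leaves. In an in-tree, a nonempty $A_t$ is connected and contains the root.

Suppose $A_t\ne\emptyset$. The edges inside $A_t$ are absent from $H_t$. Adding them one at a time always merges two different components that meet $A_t$, so $q_t(A_t)\ge1+e_t$. Since $|F|-q_t(F)$ increases with $F$, we get $|S\cap A_t|-q_t(S)+1\le p_t$. This also holds when $A_t=\emptyset$. Integrating gives
$$\omega(S)\le\int_0^1p_t\,dt.\tag{6.2}$$

If $\omega(S)=1$, then $\int p_t\ge1$, with equality for in-trees. So (6.1) gives $\kappa\le\ell\gamma$ for in-trees, and for unoriented trees when $\ell\gamma\le1$. Conversely, put $h=0$ on the leaves and $h=1$ elsewhere. By (6.2), $\omega^*=1$, and $\delta(V)=\ell\gamma$.

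**(c) The four-cycle.** Put $\tau=1/(2-\gamma)$. The vector $h=(\tau,0,\tau,0)$ is feasible, has $\delta(\{1,3\})=0$, and gives $\delta(V)=2\gamma\tau$.

Conversely, let $h$ be feasible with $\delta(S)=0$. By (4.5), adding a vertex $j$ to a set that contains a neighbour $i$ changes $\delta$ by at most
$$\gamma(h_i-h_j)_+-(1-\gamma)(h_j-h_i)_+.$$

First suppose that neither pair of opposite vertices lies strictly above the other pair. Then every superlevel set of $h$ is an arc, so the total descent around the cycle is at most $1$. Going around from a vertex of $S$ gives $\delta(V)\le\gamma<2\gamma\tau$.

Otherwise $h_p\ge h_q>h_z\ge h_y$, with $p,q$ opposite. In this case no edge has $\lambda_{ij}=1$. Put $P=h_p-h_y$ and $Q=h_q-h_y$. From $\delta(\{p,q\})\ge0$ and $r_{pq}\le\lambda_{py}$ we get $(1-\gamma)P+Q\le1$, so $Q\le\tau$.

* If $S\ne\{p\}$, add the missing vertices in the order $q,y,z,p$. This gives $\delta(V)\le2\gamma Q\le2\gamma\tau$.
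* If $S=\{p\}$, add $y,q,z$ in this order. This gives $\delta(V)\le\gamma P+(2\gamma-1)Q$. The admissible $(P,Q)$ lie in the polygon with vertices $(0,0),(1,0),(1,\gamma),(\tau,\tau)$. The bound takes the values $0,\gamma,2\gamma^2,(3\gamma-1)\tau$ there, all at most $2\gamma\tau$.

Thus $\kappa=2\gamma\tau$, and no maximizer has an edge with $\lambda_{ij}=1$. Apply Theorem 2.

**(d) A non-stable limit.** By (b), $\kappa=2\gamma>1/2$, so $Z$ is not Gaussian. We bound each term of (4.4) for $N_n$ by $Cn^{4\gamma}$. Within the window, the older neighbourhood of a point of mark $v$ has measure at most $C(1\wedge nv)$. Its younger neighbourhood has measure at most $Cv^{-\gamma}$.

* If $w\in S$, then $\int g_S^2\le Cn\int_0^1(1\wedge nv)v^{-4\gamma}\,dv\le Cn^{4\gamma}$.
* If $w\notin S$ and $S$ contains a leaf, then $w$ ranges over a set of bounded measure. By Cauchy–Schwarz, $\int g_S^2\le C\int g_{S\cup\{w\}}^2$.
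* If $S=\{r\}$ and $r$ has mark $u$, then
$$g_S\le C\int_u^1(n\wedge u^{-\gamma}v^{\gamma-1})v^{-2\gamma}\,dv\le Cu^{-\gamma}(u^{-\gamma}\wedge n^\gamma).$$
Again $\int g_S^2\le Cn^{4\gamma}$.

So $\operatorname{Var}N_n\le\mathbb EW_n\le Cn^{4\gamma}$. By (4.1) and (4.7), $a_n$ is of order $n^{2\gamma}$. Hence $Z$ has finite variance. Being non-Gaussian, it is not stable.

Now let $d=1$. Let $X_1,X_2$ be the normalized counts $N_n^\circ$ for the windows $[-n,0]$ and $[0,n]$, and let $(Z_1,Z_2)$ be a subsequential limit. These counts are additive over windows, so $Z_1+Z_2$ is a translate of $2^{2\gamma}Z^\circ$ in law.

Suppose $Z^\circ$ is $1/(2\gamma)$-stable with no negative jumps. Comparing means, $Z_1+Z_2$ then has the law of a sum of two independent copies of $Z^\circ$. So $e^{-Z_1}$ and $e^{-Z_2}$ are uncorrelated. They are positively associated by the Harris inequality, so Hoeffding's covariance identity makes them independent.

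We show that they are dependent. Let $\theta=1\wedge(\beta/4)$, and consider $z\in[-\theta n,\theta n]\times[1/n,2/n]$, a set of measure $2\theta$. Each such $z$ is adjacent to all of $[-\theta n,\theta n]\times(0,1/n)$. So there is an event $\mathcal E_z$ of probability at least $c$ on which:

* $z$ has an older neighbour in each of the two windows;
* $z$ has at least $cn^\gamma$ younger neighbours;
* $|X_1|,|X_2|\le C$.

With $F_i=\arctan X_i$, it follows that $D_zF_i\ge c\mathbf 1_{\mathcal E_z}$. The Poisson covariance identity [LP, Ch. 20] states that
$$\operatorname{Cov}(F_1,F_2)=\int_0^1\!\!\int\mathbb E[D_zF_1\,P_tD_zF_2]\,dz\,dt,$$
where $P_t$ is the Mehler operator. It applies because $F_i$ is bounded and $\{z:D_zF_i\ne0\}$ has finite expected measure.

The integrand is nonnegative everywhere, and $\mathbb E[\mathbf 1_{\mathcal E}P_t\mathbf 1_{\mathcal E}]\ge\mathbb P(\mathcal E)^2$ by the chaos expansion. So the covariance is bounded away from zero. This contradicts the independence of $Z_1$ and $Z_2$. ∎
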